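\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S}

\begin{document}

\title{Rigidity and Morse index of the Wang-Zhu soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be the Wang-Zhu K\"ahler-Ricci soliton on the blow-up of $\mathbb{CP}^2$ at two points. We prove that $g$ has no infinitesimal solitonic deformation, and that its Morse index for Perelman's entropy is three. As an application, $g$ is isolated among all shrinking Ricci solitons, K\"ahler or not. No formula for $g$ is known, and no approximation to it is used. The main step is a lower bound for the higher torus-invariant eigenvalues of the weighted Laplacian.
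\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $(M,g,f)$ be a compact shrinking Ricci soliton, normalized by
$$\Ric+\nabla^2f=g,\qquad \int_Mfe^{-f}dV=0.$$
It is called \emph{rigid} if every shrinking soliton in some $C^\infty$-neighborhood of $g$ agrees with $g$ up to scaling and diffeomorphism. A K\"ahler-Ricci (KR) soliton is unique up to automorphisms of its complex structure \cite{TZ}, and the second variation of Perelman's entropy along deformations of the complex structure is described in \cite{TZZ}. These results concern K\"ahler metrics only, so they leave open whether a given KR soliton is rigid.

The linearized problem is governed by
$$\St h=\Delta_fh+2\,{\rm Rm}(h),\qquad \Delta_f=\Delta-\nabla_{\nabla f},$$
acting on symmetric $2$-tensors. Put $\Div_fh=e^f\Div(e^{-f}h)$. Then $\St$ preserves $\ker\Div_f$, this space contains $\Ric$, and $\St\Ric=2\Ric$. Let $\mathcal V$ be the orthogonal complement of $\Ric$ in $\ker\Div_f$ for the measure $e^{-f}dV$. It is a slice for scaling and diffeomorphisms, and on it the second variation of Perelman's $\nu$-entropy is a positive multiple of $\int_M\langle\St h,h\rangle e^{-f}dV$ \cite{CHI,CZ}. The \emph{Morse index} of $g$ is the number of positive eigenvalues of $\St|_{\mathcal V}$. The elements of $\ker\St|_{\mathcal V}$ are the \emph{infinitesimal solitonic deformations}. If this kernel is zero, then $g$ is rigid \cite{PS,Kr}.

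Rigidity is known for $\mathbb{CP}^n$ \cite{Kr,LZ} and for $S^2\times S^2$ \cite{SZ}, where one can compute with the metric. In complex dimension two there are exactly two compact KR solitons which are not Einstein. One is the Koiso-Cao soliton, which is given by an ODE. The other is the toric soliton of Wang-Zhu \cite{WZ} on $\mathbb{CP}^2\#2\overline{\mathbb{CP}^2}$, which has been computed only numerically \cite{HW}. A theorem of Hall-Murphy \cite{HM} shows that its index is at least two. To our knowledge its rigidity, nullity and index have remained open. We prove

\begin{theo}\label{main}
The Wang-Zhu soliton on $\mathbb{CP}^2\#2\overline{\mathbb{CP}^2}$ has no nonzero infinitesimal solitonic deformation. Its Morse index is three.
\end{theo}

\begin{cor}\label{rigid}
The Wang-Zhu soliton is rigid. In particular, every shrinking Ricci soliton sufficiently close to it is K\"ahler and toric.
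\end{cor}

We first reduce Theorem \ref{main} to a statement about functions. The operator which appears is $\Delta_{-f}=\Delta+\nabla_{\nabla f}$, whose drift has the sign opposite to the usual one.

\begin{theo}\label{scalar}
On the Wang-Zhu soliton, $-\Delta_{-f}$ has exactly one eigenvalue in $(0,2]$, counted with multiplicity. This eigenvalue is less than $2$.
\end{theo}

The Killing potentials are eigenfunctions of $-\Delta_f$ with eigenvalue exactly $2$. We have to decide in which direction they move when the drift is reversed, and to prevent other eigenvalues from coming down to $2$. Both tasks need an effective gap above $2$ in the invariant spectrum of $-\Delta_f$. We obtain it from an integral inequality for the flat Hessian of a function on the moment polygon (Proposition \ref{key}), together with an upper bound for the Gauss curvature of the polygon (Proposition \ref{curv}). The only numerical inputs are the soliton constant and the one-variable integrals in (\ref{num1})--(\ref{num3}).

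Several of the tools have earlier sources. The relation between the second variation and the Lie derivative along the soliton field on $T^{1,0}M$-valued forms is due, for harmonic forms, to Tian-Zhang-Zhu \cite{TZZ}. Weitzenb\"ock formulas for $\St$ on KR solitons appear in \cite{HM,NO,LT}. The formula for the Bakry-\'Emery tensor of a Hessian metric is Kolesnikov's \cite{Ko}, and Lemma \ref{upper} is an estimate of Caffarelli's type \cite{Ca}. Proposition \ref{curv} extends to solitons a theorem of Klartag-Kolesnikov for K\"ahler-Einstein metrics \cite{KK}. Tensor integrations by parts in moment coordinates, like those of Section 4, are used in recent work on log-concave measures \cite{CK,Le}. As we recall it, a third-order identity of this kind also occurs in OpenAI's 2026 preprint on the logarithmic Brunn-Minkowski inequality. The identities needed in Section 4 are all proved there.

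The paper is arranged as follows. Section 1 describes the geometry of the moment polygon. In Section 2 we reduce Theorem \ref{main} to Theorem \ref{scalar}. The curvature bound is proved in Section 3 and the integral inequality in Section 4. Invariant functions are treated in Section 5. In Section 6 we treat the other weights of the torus and finish the proofs.

\section{The Hessian metric on the moment polygon}

In this section, we fix the notation and prove some pointwise bounds. From now on $(M,g,f)$ is the Wang-Zhu soliton. We recall its standard description \cite{WZ,Do}. The moment polygon is
$$P=\{(x,y):|x|\le1,\ |y|\le1,\ x+y\le1\}.$$
Write $(x^1,x^2)=(x,y)$, $s=x+y$ and $t=x-y$. Over the interior of $P$,
$$g=U_{ij}dx^idx^j+H^{ij}d\theta_id\theta_j,\qquad H=(U_{ij})^{-1}.$$
Here $U-\frac12\sum\ell_i\log\ell_i$ is smooth on $P$, where the $\ell_i$ are $1\pm x$, $1\pm y$ and $1-s$. The matrix $H$ is smooth on $P$ and annihilates $d\ell_i$ along $\{\ell_i=0\}$. By uniqueness, $g$ is invariant under the exchange of $x$ and $y$. The words \emph{even} and \emph{odd} refer to this symmetry. The potential is $f=-as$, where $a$ is determined by $\int_Pse^{as}dxdy=0$. Thus
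$$a=0.43474\ldots,\qquad -a\le f\le2a.$$

Smooth torus-invariant functions on $M$ are the smooth functions on $P$. On them $\Delta_f$ is
$$L=H^{ij}\partial_i\partial_j-2X,\qquad X=x^i\partial_i.$$
It is symmetric for the probability measure $\mu$ proportional to $e^{-f}dxdy$. Unmarked integrals and $L^2$-norms refer to $\mu$, and $\E(u)=\int|du|^2$.

We give $P$ the metric $g_P=U_{ij}dx^idx^j$ and use it to identify vectors with covectors. Except in Section 2, $\nabla$ is its Levi-Civita connection. Let $D$ be the flat connection and $\kappa$ the Gauss curvature. Put
$$C=\tfrac12D^3U,\qquad \tau=\tr C,\qquad \eta=df.$$
In an orthonormal frame we write $C(Y)_{ij}=C_{ijk}Y_k$ and $(C^2)_{ij}=C_{ikl}C_{jkl}$. The Christoffel symbols of $g_P$ are the components of $C$. As for any Hessian metric on a surface, $\nabla C$ is totally symmetric and
\begin{equation}\label{gauss}
\kappa=C_{12k}C_{12k}-C_{11k}C_{22k},\qquad C^2=\kappa g_P+C(\tau).
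\end{equation}
The weighted divergence is $\Div_\mu=\Div-\iota_{\tau+\eta}$. Since $\partial_jH^{ij}=-2\tau^i$, the equations $Lx^i=-2x^i$ say that $2X=2\tau+\eta$. Also $\nabla X=g_P+C(X)$ and $\nabla\eta=-C(\eta)$. It follows that
\begin{equation}\label{basic}
\nabla\tau=g_P+C(\tau+\eta),\quad \Div_\mu C=g_P,\quad \Div_\mu\tau=2,\quad \Ric_\mu=g_P+C^2,
\end{equation}
where $\Ric_\mu=\kappa g_P+\nabla(\tau+\eta)$.

The tensor $C$ is unbounded near $\partial P$. However, the surface $\{\theta=0\}$ is totally geodesic in $M$, so $\kappa$ and $C(dx^i)=-\nabla dx^i$ are bounded. Moreover $|d\ell_i|\to0$ as $\ell_i\to0$. Hence \emph{a vector field of bounded length has no flux through $\partial P$}. This justifies all our integrations by parts except the one in (\ref{I3}), where the flux has a sign.

\begin{lem}\label{upper}
We have $H^{11}\le1-x^2$, $H^{22}\le1-y^2$ and $H^{12}\le0$. Consequently
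\begin{equation}\label{eta}
|\eta|^2\le2a^2-\tfrac12f^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be linear and $h=|d\ell|^2$. Then $dh=-2C(d\ell,d\ell,\cdot)$, and the Bochner formula with (\ref{basic}) gives $Lh=4|C(d\ell)|^2-2h$. Using (\ref{gauss}) for the second relation, we get
\begin{equation}\label{heq}
L\log h\ge-2,\qquad Lh+2\tau\cdot dh=(4\kappa-2)h.
\end{equation}
By continuity the first relation holds on $M$ wherever $h>0$. Take $\ell=x$ and $\psi=\rho^2-x^2$ with $\rho>1$, and let $k$ be the maximum of $h/\psi$ on $M$. At a maximum point,
$$0\le L\log\psi+2=(1-k)(2+4x^2/\psi).$$
So $k\le1$. Letting $\rho\to1$ gives the first bound, and the second follows by symmetry.

By polarization, all entries of $H$ satisfy the linear equation in (\ref{heq}). Thus
$$\frac{H^{12}}{H^{11}+H^{22}}=\frac{-U_{12}}{U_{11}+U_{22}}$$
satisfies an elliptic equation with no term of order zero. Now $U_{12}$ is bounded below, and $U_{11}+U_{22}\to\infty$ at $\partial P$. The maximum principle gives $H^{12}\le0$. Finally, $|ds|^2\le2-x^2-y^2\le2-s^2/2$.
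\end{proof}

\section{Reduction to a scalar operator}

In this section, we work on $M$ with the measure $e^{-f}dV$. The operator $\St$ preserves the splitting of symmetric tensors into Hermitian and anti-Hermitian ones. We begin with the latter.

\begin{lem}\label{anti}
$\St$ is negative definite on anti-Hermitian tensors.
\end{lem}

\begin{proof}
Let $\Box$ be the unweighted $\bar\partial$-Laplacian on $A^{0,q}(M,T^{1,0}M)$, and let $\mathcal D_q=2\Box+\mathcal L_{\nabla f}$. As $\nabla f$ is real holomorphic, $\bar\partial\mathcal D_q=\mathcal D_{q+1}\bar\partial$. Each Ricci term of the Weitzenb\"ock formula combines with a Hessian term of the Lie derivative, and the soliton equation gives
$$\mathcal D_0=-\Delta_f-1,\qquad \mathcal D_1=-\St,\qquad \mathcal D_2=-\Delta_f+3-2\nabla^2f.$$
In the second formula anti-Hermitian tensors are viewed as symmetric elements of $A^{0,1}(M,T^{1,0}M)$. In the third, $\nabla^2f$ acts on the factor $T^{1,0}M$. It comes from $2\Box=\nabla^*\nabla+\Ric+R/2$ in top degree, where $R=4-\Delta f$ is the scalar curvature.

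We claim that $\mathcal D_2>0$. Write a $T^{1,0}M$-valued form as $\psi=\sum\psi_ie_i$ in a real orthonormal frame, and let $F=\max|\nabla f|^2$. By type, $|f_i\psi_i|^2\le\frac F2|\psi|^2$, and the same holds for $\nabla_j\psi$. Integration by parts gives
\begin{align*}
2\int f_{ij}\langle\psi_i,\psi_j\rangle
&=2\int\big(|f_i\psi_i|^2-\langle f_i\nabla_j\psi_i,\psi_j\rangle-\langle f_i\psi_i,\nabla_j\psi_j\rangle\big)\\
&\le F\|\psi\|^2+3\sqrt{2F}\,\|\psi\|\|\nabla\psi\|\le\|\nabla\psi\|^2+\tfrac{11}2F\|\psi\|^2.
\end{align*}
By (\ref{eta}), $F<0.38$, and the claim follows.

Suppose that $\mathcal D_1\varphi=-\sigma\varphi$ with $\sigma\ge0$. By the claim, $\bar\partial\varphi=0$. Since $H^1(M,T^{1,0}M)=0$, we have $\varphi=\bar\partial V$ with $V$ orthogonal to the holomorphic vector fields. These form an invariant subspace of the self-adjoint operator $\mathcal D_0$. So $(\mathcal D_0+\sigma)V$ is both holomorphic and orthogonal to them, and hence vanishes.

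The $1$-form dual to ${\rm Re}\,V$ is therefore an eigenform of the weighted Hodge Laplacian $-\Delta_f+1$, with eigenvalue $2-\sigma$. Decompose ${\rm Re}\,V=\nabla u+Y$ with $\Div_fY=0$. Both parts satisfy the same eigenvalue equation. We have
$$\tfrac12\|\mathcal L_Yg\|^2=\|\nabla Y\|^2-\|Y\|^2=-\sigma\|Y\|^2,$$
so $Y$ is Killing, and thus real holomorphic. By Futaki's estimate \cite{Fu}, a real function of mean zero satisfies $\|\nabla u\|^2\ge2\|u\|^2$, with equality only if $\nabla u$ is real holomorphic. Hence $V$ is holomorphic and $\varphi=0$.
\end{proof}

\begin{prop}\label{reduction}
The nullity of $\St|_{\mathcal V}$ is the multiplicity of $2$ as an eigenvalue of $-\Delta_{-f}$ on functions. The Morse index is two plus the number of eigenvalues of $-\Delta_{-f}$ in $(0,2)$.
\end{prop}

\begin{proof}
By Lemma \ref{anti}, we need only consider Hermitian tensors $h$. Let $\beta=h(J\cdot,\cdot)$, and let $\Delta_H^{\pm}=\Delta_H\pm\mathcal L_{\nabla f}$ be the Hodge Laplacians for the weights $e^{\mp f}$. Under $h\mapsto\beta$, the operator $\St$ becomes $2-\Delta_H^+$ \cite{HM}. The map $\beta\mapsto\alpha=e^{-f}*\beta$ preserves real $(1,1)$-forms and conjugates $\Delta^+_H$ to $\Delta^-_H$. Moreover, $\Div_fh=0$ if and only if $d\alpha=0$.

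So we have to count closed real $(1,1)$-forms with $\Delta_H^-\alpha=\Lambda\alpha$ and $0\le\Lambda\le2$. The operator $\Delta_H^-$ preserves types and commutes with $\partial$ and $\bar\partial$. For $\Lambda=0$ we get a space of dimension $h^{1,1}(M)=3$, one direction of which corresponds to $\Ric$. For $\Lambda>0$ the form $\alpha$ is exact, so $\alpha=\sqrt{-1}\partial\bar\partial\phi$. Then $\Delta_{-f}\phi+\Lambda\phi$ is constant, and it vanishes for a unique choice of $\phi$. Conversely, every such eigenfunction gives a nonzero eigenform.
\end{proof}

\section{An upper bound for the Gauss curvature}

In this section, we estimate $\kappa$ by the maximum principle.

\begin{prop}\label{curv}
We have $6\kappa\le e^{f/2}\le1+\frac12f+0.15f^2$ on $P$.
\end{prop}

\begin{proof}
The second inequality holds because $f\le2a$. For the first, put $B=\nabla\tau$ and $\beta=\tr B$. Since $R=4+2f-|\eta|^2=4+2\tau\cdot\eta$, we have $\beta=|\tau|^2+R/2$. Commuting derivatives in (\ref{basic}) gives, for the weighted rough Laplacian $\Delta_\mu$,
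$$\langle\Delta_\mu C,C\rangle=|C|^2+|C^2|^2+4\kappa^2,\qquad \langle\Delta_\mu\tau,\tau\rangle=|\tau|^2+|C(\tau)|^2.$$
The symmetric tensor $\nabla C$ has trace $B$. Hence
$$\nabla C=Z+{\rm Sym}\big(g_P\otimes(B-\tfrac\beta8g_P)\big),\qquad |\nabla C|^2=|Z|^2+|B|^2-\tfrac18\beta^2,$$
where $Z$ is symmetric and trace-free. From $2\kappa=|C|^2-|\tau|^2$ and (\ref{gauss}) we obtain
\begin{align}
L\kappa&=|Z|^2-\tfrac18\beta^2+2\kappa+6\kappa^2+2\kappa|\tau|^2,\label{Lk}\\
d\kappa&=Z\cdot C+\tfrac12\kappa(\tau+\eta)-\tfrac18\beta\tau,\label{dk}
\end{align}
where $(Z\cdot C)_l=Z_{lijk}C_{ijk}$. In dimension two, $Z_{lijk}Z_{mijk}=\frac12|Z|^2\delta_{lm}$, and the trace-free part of $C$ has squared norm $|C|^2-\frac34|\tau|^2$. With $k=8\kappa$ and $z=|\tau|^2$, this gives
\begin{equation}\label{ZC}
|Z\cdot C|^2\le\tfrac18(k+z)|Z|^2.
\end{equation}

Suppose that $\sup6\kappa e^{-f/2}>1$. For $\epsilon>0$, the function $\kappa e^{-f/2}(\det H)^\epsilon$ has a positive interior maximum. We have $d\log\det H=-2\tau$ and $L\log\det H=-4$. So at the maximum point,
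$$d\kappa=\kappa(\tfrac12\eta+2\epsilon\tau),\qquad L\kappa\le\kappa\big(-f+4\epsilon+|\tfrac12\eta+2\epsilon\tau|^2\big).$$
By (\ref{dk}), $8Z\cdot C=(\beta-\frac k2+2\epsilon k)\tau$ there. Then (\ref{Lk}) and (\ref{ZC}) yield
$$\frac{z(\beta-\frac k2+2\epsilon k)^2}{z+k}-\beta^2+2k+\tfrac34k^2+2kz\le k\big(-f+4\epsilon+|\tfrac12\eta+2\epsilon\tau|^2\big).$$
After multiplication by $(z+k)/k$, this becomes
$$(3k-R)\Big(z+\frac{k+R}4\Big)+\frac{|\eta|^2}4(z+k)+4\epsilon(1-\epsilon)z^2\le\epsilon\,(2kz+kR-Rz).$$
The functions $k$ and $R$ are bounded, and $0<R\le4+2f\le4e^{f/2}$. By our assumption, $3k-R$ stays above a positive constant at the maximum points as $\epsilon\to0$. This is impossible for small $\epsilon$.
\end{proof}

\section{An integral inequality for flat Hessians}

In this section, $u$ is any smooth function on $P$. We set
$$N=D^2u,\qquad T=\tr N,\qquad N_0=N-\tfrac12Tg_P,\qquad v=-(L+2)u,$$
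and introduce the $1$-forms
$$\xi=dv,\quad p=dT,\quad b=\Div N_0,\quad c_k=C_{ijk}N_{ij},\quad r=N\tau,\quad q=N\eta.$$
We have
\begin{equation}\label{dN}
\nabla N=D^3u-2W,\qquad W_{lik}=\tfrac12(C_{lij}N_{jk}+C_{lkj}N_{ji}).
\end{equation}
Differentiating $T=2Xu-2u-v$ gives $p+\xi=2NX$. The two traces of (\ref{dN}) give $\Div N=p+c-r$. Hence
\begin{equation}\label{rel}
2r=p+\xi-q,\qquad c=b+\tfrac12(\xi-q),\qquad \Div_\mu N=c-\xi.
\end{equation}
All these tensors are bounded, because $dx^i$ and $C(dx^i)$ are.

\begin{lem}\label{point}
Let $\Xi=T\,\tau\cdot(c-r)$. Then
$$2|W|^2=|c|^2+|r|^2+\kappa T^2+\Xi,\qquad c\cdot(c-r)=\kappa|N_0|^2+\tfrac12\Xi.$$
\end{lem}

\begin{proof}
Choose a frame with $N={\rm diag}(\sigma_1,\sigma_2)$. Then $2|W|^2=w_1+w_2$, where
\begin{equation}\label{w12}
w_1=\langle C^2,N^2\rangle,\qquad w_2=\sum C_{ijk}^2\sigma_j\sigma_k=|c|^2+2\kappa\det N.
\end{equation}
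By (\ref{gauss}) and $N^2=TN-(\det N)g_P$,
$$w_1=\kappa|N|^2+T\tau\cdot c-|\tau|^2\det N,\qquad |r|^2=T\tau\cdot r-|\tau|^2\det N.$$
This proves the first identity. The second follows from (\ref{gauss}) and
$$c-r=(\sigma_1-\sigma_2)(-C_{122},C_{112}),\qquad c_k-\tfrac12T\tau_k=\tfrac12(\sigma_1-\sigma_2)(C_{11k}-C_{22k}).\qedhere$$
\end{proof}

\begin{lem}
The following relations hold:
\begin{gather}
\int|\nabla N|^2+|N|^2=\int|\xi|^2-2\xi\cdot c,\label{I1}\\
\int|N|^2=-2\int\langle\nabla N,W\rangle=\int\xi\cdot du,\label{I2}\\
\int2\Xi+p\cdot r+T\eta\cdot(c-r)\le0,\label{I3}\\
\int p\cdot q=\int T\eta\cdot\xi,\qquad \int\xi\cdot q=\int fv^2=\int f|N|^2.\label{I4}
\end{gather}
\end{lem}

\begin{proof}
Commuting derivatives and integrating by parts, we get
$$\int|\Div_\mu N|^2=\int\nabla_lN_{ik}\nabla_iN_{lk}+\langle\Ric_\mu,N^2\rangle-2\kappa\det N.$$
By (\ref{dN}), $\nabla_lN_{ik}\nabla_iN_{lk}=|\nabla N|^2-w_1+w_2$. Now (\ref{I1}) follows from (\ref{basic}), (\ref{rel}) and (\ref{w12}). For (\ref{I2}), integrate the weighted divergences of $C_{lik}(N^2)_{ik}$ and of $N(du)$.

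Next, (\ref{basic}) and (\ref{rel}) give
$$\Div_\mu\big(Tr-\tfrac12T^2\tau\big)=2\Xi+p\cdot r+T\eta\cdot(c-r).$$
The fields $Tr$ and $T^2\eta$ have no flux. The field $X=\tau+\eta/2$ points outwards along $\partial P$. This proves (\ref{I3}).

Finally, $\Div_\mu q=-\eta\cdot\xi$. Testing against $T$ and $v$, and using $Lf=-2f$, gives the first two equalities in (\ref{I4}). Since $\eta(X)=f$, we also have
$$(p+\xi)\cdot q=2N^2(X,\eta)=T\eta\cdot(p+\xi)-2f\det N.$$
Hence $\int\xi\cdot q=\int T\eta\cdot p-2f\det N=\int f(T^2-2\det N)$, which is the last equality.
\end{proof}

If $-Lu=\lambda u$, then (\ref{I2}) reads $\|N\|^2=\lambda(\lambda-2)\|u\|^2$. So on the orthogonal complement of the affine functions, all eigenvalues of $-L$ are greater than $2$. The next proposition makes this effective.

\begin{prop}\label{key}
For all $\epsilon,k\ge0$,
\begin{equation}\label{keyineq}
\int(1+\epsilon-k\kappa)|N|^2-\frac{\epsilon^2-k}2\kappa T^2+\Phi\le0,
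\end{equation}
where
\begin{align*}
\Phi={}&\frac{8+\epsilon^2+2k}{16}|p|^2+(1+k)|b|^2+\frac{3\epsilon-k}2\,p\cdot b+2\xi\cdot b-\xi\cdot q\\
&+\Big(\frac{\epsilon+k}2b+\frac{4\epsilon-k}8p\Big)\cdot(\xi-q)-\frac{\epsilon^2}{16}|\xi-q|^2+\frac{\epsilon^2+k}4\,T\eta\cdot\Big(b-\frac p2\Big).
\end{align*}
\end{prop}

\begin{proof}
If a tensor $Y_{lik}$ on a surface is symmetric in $i$ and $k$, then
$$|Y|^2\ge\tfrac12\sum_l(Y_{lii})^2+\sum_k(Y_{llk}-\tfrac12Y_{kii})^2.$$
For $Y=\nabla N+\epsilon W$, the right side is $\frac12|p+\epsilon c|^2+|b+\frac\epsilon2r|^2$. Integrate, and evaluate the left side by (\ref{I1}), (\ref{I2}) and the first identity of Lemma \ref{point}. The result is
$$\int(1+\epsilon)|N|^2-\tfrac{\epsilon^2}2(\kappa T^2+\Xi)+2\xi\cdot c-|\xi|^2+\tfrac12|p|^2+|b|^2+\epsilon(p\cdot c+b\cdot r)-\tfrac{\epsilon^2}4|r|^2\le0.$$
Add $k\big(c\cdot(c-r)-\kappa|N_0|^2-\frac12\Xi\big)=0$ to the integrand, and remove $\Xi$ by (\ref{I3}). Eliminating $c$ and $r$ by (\ref{rel}) gives (\ref{keyineq}).
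\end{proof}

\begin{cor}\label{general}
Let $v$ be smooth and orthogonal to the affine functions, with $\|v\|=1$. Put $\lambda=\E(v)$ and $m=\int fv^2$. Then
\begin{equation}\label{gen}
(\lambda-2)\Big(\frac32-\frac{2m}{3\lambda}\Big)\ge1.686.
\end{equation}
In particular $\lambda>3$.
\end{cor}

\begin{proof}
Solve $-(L+2)u=v$, and take $\epsilon=2$, $k=4$. By (\ref{rel}) and (\ref{I4}),
$$\int\Phi=m-\tfrac32\lambda+\int3|c+\tfrac12p|^2+\tfrac12|2c-p+q+T\eta|^2-|q|^2-\tfrac12T^2|\eta|^2.$$
Diagonalizing $N$ shows that $|q|^2+\frac12T^2|\eta|^2\le1.71|\eta|^2|N|^2$. Therefore
$$\tfrac32\lambda-m\ge\int(3-4\kappa-1.71|\eta|^2)|N|^2\ge\int(1.686-\tfrac13f)|N|^2,$$
by Proposition \ref{curv} and (\ref{eta}). Here $\int f|N|^2=m$. By (\ref{I2}) and Jensen's inequality,
$$\|N\|^2=1+2\langle v,(-L-2)^{-1}v\rangle\ge\frac\lambda{\lambda-2}.$$
This proves (\ref{gen}). Since $m\ge-a$ and $\lambda>2$, the second factor in (\ref{gen}) is less than $1.65$. So $\lambda>3$.
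\end{proof}

\section{Invariant eigenfunctions}

In this section, we count the invariant eigenvalues of $-\Delta_{-f}$ in $[0,2]$. If $\phi=e^{-f}w$, then $\int_M(|d\phi|^2-2\phi^2)e^fdV$ is a fixed positive multiple of
$$Q(w)=\E(w)+\int(|\eta|^2-2-2f)w^2.$$
Even and odd functions can be studied separately.

\subsection{Even functions}

\begin{prop}\label{even}
On even functions, $Q$ has index two and nullity zero.
\end{prop}

\begin{proof}
Let $m_j=\int f^j$. The distribution of $s$ under $\mu$ has density proportional to $(2-|s|)e^{as}$ on $[-2,1]$. With errors below $10^{-4}$,
\begin{equation}\label{num1}
m_2=0.0774,\qquad m_3=0.0119,\qquad m_4=0.0158.
\end{equation}
Since $\int f^j|\eta|^2=\frac2{j+1}m_{j+2}$, we get
$$Q(1)=2m_2-2<-1.84,\quad Q(f)=\tfrac23m_4-2m_3<-0.012,\quad |Q(1,f)|=|m_3-2m_2|<0.144.$$
So $Q$ is negative definite on the span of $1$ and $f$.

It remains to show that $Q(v)>0$ for $v$ as in Corollary \ref{general}. We have $m=\int v\,\eta\cdot dv$. Thus, by (\ref{eta}),
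$$\frac{m^2}\lambda\le\int|\eta|^2v^2\le2a^2-\frac{m^2}2.$$
It follows that $Q(v)\ge(\lambda-m)^2/\lambda-2$ and $m\le2a\sqrt{\lambda/(\lambda+2)}$. Suppose that $Q(v)\le0$. Then $m\ge\lambda-\sqrt{2\lambda}$. Hence $(\sqrt\lambda-\sqrt2)\sqrt{\lambda+2}\le2a$, which forces $\lambda<3.23$. But then the left side of (\ref{gen}) is at most
$$(\lambda-2)\big(\tfrac56+\tfrac23\sqrt{2/\lambda}\big)<1.671,$$
a contradiction.
\end{proof}

\subsection{A gap for odd functions}

The odd affine functions are the multiples of $\hat t=t/\|t\|$. Under the probability measure $d\nu=\hat t^{\,2}d\mu$, the distribution of $s$ has density proportional to $\varrho(s)=(2-|s|)^3e^{as}$ on $[-2,1]$. We record
\begin{equation}\label{num2}
\int_{-2}^1\varrho\,ds=7.7820\ldots,\qquad {\rm Var}_\nu(f)<0.0402,\qquad \int\frac{d\nu}{s+2}<0.53.
\end{equation}

\begin{prop}\label{gap}
The first eigenvalue of $-L$ on odd functions orthogonal to $t$ is greater than $3.653$.
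\end{prop}

\begin{proof}
Let $\lambda=2+\gamma$ be this eigenvalue and $u$ an eigenfunction with $\|u\|=1$. Suppose that $\gamma\le1.653$. By Corollary \ref{general}, $\gamma>1$. Put $m=\int fu^2$ and $e=\eta\cdot du$. In the notation of Section 4,
$$\xi=\gamma\,du,\qquad \|N\|^2=\lambda\gamma,\qquad \int\xi\cdot q=\int f|N|^2=\gamma^2m,\qquad \int eu=m.$$

\emph{Step 1.} Let $K=C(du)$. Integrating the weighted divergence of $C(du,du,\cdot)$ gives $\int\langle N,K\rangle=\|K\|^2-\lambda/2$. Also $2\tr K=2\tau\cdot du=T+\lambda u-e$. So
$$\|K\|^2\ge\tfrac18\|T+\lambda u-e\|^2\ge\tfrac18\lambda^2+\tfrac14\lambda\int(T-e)u.$$
Since $\xi\cdot c=\gamma\langle N,K\rangle$ and $\int p\cdot\xi=\lambda\gamma\int Tu$, the relation (\ref{rel}) gives
\begin{equation}\label{K}
\int\xi\cdot b\ge-\frac{3\gamma+2}8\lambda\gamma+\frac14\int p\cdot\xi+\frac{\gamma(\gamma-2)}4m.
\end{equation}

\emph{Step 2.} Take $\epsilon=\frac74$ and $k=\frac32$ in Proposition \ref{key}. The coefficient of $\xi\cdot b$ in $\Phi$ is $\frac{29}8=\frac{43}{40}+\frac{51}{20}$. We apply (\ref{K}) to the first summand. The other terms containing $b$ are
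$$\tfrac52|b|^2+b\cdot Y\ge-\tfrac1{10}|Y|^2,\qquad Y=\tfrac{15}8p+\tfrac{51}{20}\xi-\tfrac{13}8q+\tfrac{73}{64}T\eta.$$
When $|Y|^2$ is expanded, the terms in $p\cdot\xi$ cancel. By (\ref{I4}), the terms in $p\cdot q$ and $T\eta\cdot\xi$ add up to $-\frac{4223}{6400}\gamma\int Te$. The term in $T\eta\cdot p$ is $-\frac{511}{512}\int fT^2$. The terms quadratic in $\eta$ are
$$-\tfrac{49}{256}|q|^2-\tfrac1{10}\big|\tfrac{13}8q-\tfrac{73}{64}T\eta\big|^2\ge-\tfrac14|\eta|^2|N|^2,$$
as one checks by diagonalizing $N$. We arrive at
\begin{align*}
\int\Phi\ge{}&-\big(1.245\gamma+\tfrac{43}{160}\big)\lambda\gamma+\big(\tfrac{1537}{3200}\gamma-\tfrac{43}{80}\big)\gamma m-\tfrac14\int|\eta|^2|N|^2\\
&+0.527\,\E(T)-\tfrac{511}{512}\int fT^2-0.66\gamma\Big|\int Te\Big|.
\end{align*}
By Proposition \ref{curv} and (\ref{eta}),
$$\tfrac32\kappa+\tfrac14|\eta|^2\le0.345+\tfrac18f,\qquad \tfrac{511}{512}f+\tfrac{25}{32}\kappa\le1.07-0.43(s+2).$$
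The function $T$ is odd. Thus $\E(T)\ge\lambda\|T\|^2-\gamma\langle T,\hat t\rangle^2$, while $\langle T,\hat t\rangle^2\le0.53\int(s+2)T^2$ by (\ref{num2}). Since $\gamma/\lambda<\frac12$, it follows that
$$\int\big(1.07-0.43(s+2)\big)T^2\le\frac{1.07}\lambda\E(T).$$
Put $E=\langle e,(-L)^{-1}e\rangle$, so that $|\int Te|^2\le E\,\E(T)$. Insert these estimates in (\ref{keyineq}), minimize over $\E(T)$, and divide by $\gamma$. We get
\begin{equation}\label{final}
\lambda(2.136-1.245\gamma)+\big(\tfrac{1137}{3200}\gamma-\tfrac{43}{80}\big)m\le\frac{0.1089\,\gamma E}{0.527-1.07/\lambda}\le\frac{0.1089}{0.511}\lambda E.
\end{equation}

\emph{Step 3.} We show that $E\le0.3$. We have $2e=(L+\lambda+2)(fu)$. Let $y_j$ be the coefficients of $fu$ in an orthonormal basis of odd eigenfunctions, with eigenvalues $\lambda_j$. Then
$$4E=\sum\frac{(\lambda+2-\lambda_j)^2}{\lambda_j}y_j^2,\qquad \sum(\lambda_j-\lambda)y_j^2=\int|\eta|^2u^2.$$
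For $\lambda_j\ge\lambda$, the weight in the first sum is at most $\lambda_j-\lambda+4/\lambda$. The only other eigenfunction is $\hat t$. Its coefficient has square at most ${\rm Var}_\nu(f)$, because $u\perp t$. By (\ref{eta}), $|\eta|^2+4f^2/\lambda\le16a^2/\lambda$. Hence
$$4E\le\frac{16a^2}\lambda+0.0402\Big(\frac{\lambda^2}2+\lambda-2-\frac4\lambda\Big).$$
The right side is convex in $\lambda$, and is less than $1.2$ at $\lambda=3$ and at $\lambda=3.653$.

So the right side of (\ref{final}) is less than $0.24$. For fixed $m\in[-a,2a]$, the left side decreases in $\gamma$, and it exceeds $0.26$ at $\gamma=1.653$. This is a contradiction.
\end{proof}

\subsection{Odd functions}

\begin{prop}\label{odd}
$Q$ is positive definite on odd functions.
\end{prop}

\begin{proof}
We absorb the term $|\eta|^2w^2$ into a Dirichlet energy by the IMS localization formula. Put $f_0=3a/2$ and $\delta=f-f_0$, and define a unit vector by
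$$\zeta=\begin{cases}(\cos f,\ \sin f,\ 0),&\delta\le0,\\ (\cos f_0\cos\delta,\ \sin f_0\cos\delta,\ \sin\delta),&\delta\ge0.\end{cases}$$
Then $\sum|d\zeta_i|^2=|\eta|^2$, so that $\E(w)+\int|\eta|^2w^2=\sum\E(\zeta_iw)$.

Let $w$ be odd, and let $\gamma_0=3.8a<1.653$. By Proposition \ref{gap},
$$\E(\zeta_iw)\ge(2+\gamma_0)\|\zeta_iw\|^2-\gamma_0\langle w,\zeta_i\hat t\rangle^2,\qquad i=1,2.$$
The function $\zeta_3w$ is supported in $\{\delta\ge0\}$, and $-L\delta=2f$. So Barta's inequality gives $\E(\zeta_3w)\ge\int(2f/\delta)\zeta_3^2w^2$. Altogether,
\begin{equation}\label{rank2}
Q(w)\ge\int\Gamma w^2-\gamma_0\sum_{i=1}^2\langle w,\zeta_i\hat t\rangle^2.
\end{equation}
Here $\Gamma=\gamma_0-2f=2a(s+1.9)$ for $s\ge-\frac32$. For $s<-\frac32$ we have $0<\delta\le a/2$ and
$$\Gamma=0.8a-2\delta+\Big(\frac{3a}\delta-\gamma_0\Big)\sin^2\delta\ge0.8a-1.6\delta=1.6a(s+2).$$

By the Cauchy-Schwarz inequality, the right side of (\ref{rank2}) is positive definite if the $2\times2$ matrix
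$$G_{ij}=\int_{-2}^1\frac{\gamma_0}\Gamma\zeta_i\zeta_j\varrho\,ds$$
has both eigenvalues below $\int_{-2}^1\varrho\,ds$. The interval $[-2,-\frac32]$ contributes a multiple of the projection onto $(\cos f_0,\sin f_0)$. The multiple is at most the first integral in
\begin{equation}\label{num3}
\begin{gathered}
\frac{19}8\int_{-2}^{-3/2}(s+2)^2e^{as}ds<0.05,\\
\int_{-3/2}^1\frac{1.9\,\varrho}{s+1.9}\,(\cos^2f,\ \cos f\sin f,\ \sin^2f)\,ds=(7.735,\ 0.234,\ 0.371),
\end{gathered}
\end{equation}
where the errors are below $10^{-3}$. Hence $G_{11}<7.768$, $|G_{12}|<0.26$ and $G_{22}<0.391$. Since
$$(7.782-7.768)(7.782-0.391)>0.1>0.26^2,$$
the proposition follows from (\ref{num2}).
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section, we exclude the non-invariant eigenfunctions and complete the proof.

\begin{prop}\label{weights}
Every eigenfunction of $-\Delta_{-f}$ of nonzero torus weight $n\in\mathbb Z^2$ has eigenvalue greater than $2$.
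\end{prop}

\begin{proof}
On functions $\chi(x,y)e^{\sqrt{-1}\,n\cdot\theta}$, the operator acts as $-\Delta_{-f}\chi+U(n,n)\chi$, where $U(n,n)=U_{ij}n^in^j$. For a positive function $\phi$ on the interior of $P$, let $A$ be the quadratic form
$$A=-\phi^{-1}D^2\phi+2a\,ds\cdot d\log\phi,$$
where the dot is the symmetric product. Put
$$\omega=-\phi^{-1}\Delta_{-f}\phi+U(n,n)-2=H^{ij}A_{ij}+U(n,n)+2X\log\phi-2.$$
By Barta's inequality, the quadratic form of $-\Delta_{-f}-2$ is at least $\int_M\omega|\chi|^2e^fdV$ on functions of weight $n$ compactly supported in the open orbit. Such functions are $H^1$-dense in the weight space, since the complement of the orbit has real codimension two. So it suffices to find $\phi$ with $\omega>0$ almost everywhere. Up to sign and symmetry there are three cases.

\emph{Case 1: $|n^1|\ge2$ or $n=(1,1)$.} Take $\phi=1$ and use Lemma \ref{upper}. If $|n^1|\ge2$, then $U(n,n)\ge4/H^{11}\ge4$. If $n=(1,1)$, then $U_{12}\ge0$ gives $U(n,n)\ge\frac1{1-x^2}+\frac1{1-y^2}$.

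\emph{Case 2: $n=(1,-1)$.} Put $h_1=1-x^2$, $h_2=1-y^2$ and $\phi=(h_1h_2)^{1/4}$. On the vector $(h_1z_1,h_2z_2)$, the form $4A$ takes the value
$$2(z_1^2+z_2^2)+(xz_1-yz_2)^2-4a(h_1z_1+h_2z_2)(xz_1+yz_2).$$
This is nonnegative, since $h_1^2+x^2+h_2^2+y^2\le2$ and $4a<2$. As $H\ge n\otimes n/U(n,n)$, we get
$$H^{ij}A_{ij}+U(n,n)\ge2\sqrt{A(n,n)}\ge\sqrt{2h_1^{-2}+2h_2^{-2}}.$$
On the other hand, $2X\log\phi-2=-h_1^{-1}-h_2^{-1}$. So $\omega>0$ wherever $|x|\ne|y|$.

\emph{Case 3: $n=(1,0)$.} Put $h=1-x^2$ and $\phi=\sqrt h\exp(\frac x5+\frac{x^2}{20})$. Let
$$\sigma=a-\tfrac15-\tfrac x{10},\qquad \alpha_0=h^{-1}-\sigma x,\qquad \psi=(\log\phi)'=\tfrac15+\tfrac x{10}-\tfrac xh.$$
Then
$$A_{11}=\alpha_0^2+a^2-0.1-\sigma^2(1+x^2),\qquad A_{12}=a\psi,\qquad A_{22}=0.$$
We use the inequality $U_{11}\ge2\alpha_1-H^{ij}\alpha_i\alpha_j$, with
$$\alpha_1=\alpha_0+h/100,\qquad \alpha_2=a\max(\psi,0)/\alpha_1.$$
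From $0.9\le h\alpha_0\le1.13$ and $\sigma^2(1+x^2)\le0.066+0.18x^2$, we get $A_{11}-\alpha_1^2\ge-0.18x^2$. Also $A_{12}-\alpha_1\alpha_2\le0$. Lemma \ref{upper} now gives
$$\omega\ge0.02-(2a-0.8)x+0.2x^2-\alpha_2^2,$$
where $0.069<2a-0.8<0.07$. If $x\ge0$, then $h\psi\le0.2$, so $\alpha_2^2<0.01$. If $x\le0$, then $h\alpha_1\ge1$ and $h\psi\le0.2+0.9|x|$, so $\alpha_2^2\le0.008+0.069|x|+0.16x^2$. In both cases $\omega>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
The operator $\Delta_{-f}$ commutes with the torus action and with the exchange of $x$ and $y$. By Propositions \ref{odd} and \ref{weights}, all its eigenfunctions with eigenvalue at most $2$ are invariant and even. By Proposition \ref{even}, there are exactly two such eigenvalues, and both are less than $2$. One of them is the simple eigenvalue $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{rigid}]
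By Proposition \ref{reduction} and Theorem \ref{scalar}, the nullity of $\St|_{\mathcal V}$ is zero and the Morse index is $2+1=3$. A compact shrinking soliton without infinitesimal solitonic deformations is rigid \cite{PS,Kr}, and this gives the corollary.
\end{proof}

\end{document}
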